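\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\def\pr{\mathbb P}
\def\ex{\mathbb E}
\def\I{\mathbb I}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\G{\mathcal G}
\def\B{\mathcal B}
\def\bH{\mathbf H}
\def\ga{\gamma}
\def\la{\lambda}
\def\vt{\vartheta}
\def\eps{\varepsilon}

\title{The Phase Diagram of Constrained Integer Partitioning\\
into Any Number of Subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We divide $n$ independent uniform integers from $\{1,\dots,M\}$ into $k$
subsets of prescribed sizes $\beta_1n,\dots,\beta_kn$, with sums as equal as
possible. For $k=2$, Borgs, Chayes, Mertens and Pittel found a perfect, a hard
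and a sorted phase, and left a region between the first two undecided. We
determine all three phases, with no gap, for every $k$. The threshold value of
$n^{-1}\log_2M$ for perfect partitions is a max--min of entropies, the minimum
being over all ways of merging the subsets into groups. For every $k\ge3$ there
is an open set of sizes on which this threshold lies strictly below the saddle
point prediction, and on which the entropy of perfect partitions stays bounded
away from zero up to the threshold. For unequal proportions the scaling window
has width $n^{-1/2}$, and its limit law, a minimum of Gaussians, need not be
Gaussian. At the boundary of the sorted phase, $\log M$ has the critical scale
$n^{3/4}$, with an explicit limit law. The underlying result is that one
concave program gives the optimal discrepancy of an instance up to a factor
polynomial in $n$.
\end{abstract}

\section{Introduction}

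Random integer partitioning is among the few NP-hard problems whose phase
transition can be analyzed rigorously and in detail. For two subsets of free
sizes this was done by Borgs, Chayes and Pittel \cite{BCP}. Borgs, Chayes,
Mertens and Pittel \cite{BCMP} then prescribed the two sizes and obtained most
of the resulting phase diagram. Here we find the whole diagram for any number
of subsets. For three or more subsets, the natural extension of the two-subset
formula turns out to be false.

An instance consists of $n$ independent uniform integers from $\{1,\dots,M\}$.
They are to be placed in $k$ bins, and bin $a$ must receive exactly
$n_a\sim\beta_an$ of them. The \emph{discrepancy} of a partition is the largest
bin sum minus the smallest. A partition is \emph{perfect} if its discrepancy is
at most $1$. The control parameters are $\beta=(\beta_1,\dots,\beta_k)$ and
$\kappa=n^{-1}\log_2M$.

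We recall the earlier work, beginning with two bins of free sizes. Karmarkar,
Karp, Lueker and Odlyzko \cite{KKLO} found the order of the optimal discrepancy
for real weights. For integer weights, a transition was observed numerically by
Gent and Walsh \cite{GW}, placed at $\kappa=1$ by a nonrigorous argument of
Mertens \cite{Mer}, and proved in \cite{BCP}. Later work on two bins has
concentrated on the Poisson statistics of the energy levels; see \cite{BCMN}
and, recently, \cite{CF}.

For two bins with prescribed bias $b=|\beta_1-\beta_2|$, Ferreira and Fontanari
\cite{FF} noticed a change of behavior at $b_c=\sqrt2-1$. It is proved in
\cite{BCMP} that the optimal partition is obtained by sorting when $b>b_c$. For
$b<b_c$, that paper defines two curves and shows that, with high probability
(w.h.p.), perfect partitions exist for $\kappa<\kappa_-(b)$ and do not exist
for $\kappa>\kappa_c(b)$. Its upper and lower bounds on the optimal discrepancy
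differ by a factor of about $2^{(\kappa_c-\kappa_-)n}$. The authors conjectured
that $\kappa_c(b)$, which comes from a saddle point calculation, is the true
threshold.

Less is known for $k\ge3$. Bauke, Mertens and Engel \cite{BME} treated free
sizes by statistical mechanics, predicting the threshold $(\log_2k)/(k-1)$.
Bovier and Kurkova \cite{BK} proved Poisson statistics for equal sizes and
$M\gg k^{n/(k-1)}$. For free sizes, Pittel \cite{Pit} showed that partitions
with equal sums w.h.p.\ do not exist for $\kappa>\frac12\log_2k$, and exist
with probability bounded away from zero for
$\kappa<-\log_2(1-2k^{-2})/(2k-2)$. We know of no earlier result on unequal
sizes for $k\ge3$, or on the boundary of the sorted phase for any $k$.

Unequal sizes bring in a new obstruction. If we merge the bins of a perfect
partition into $r+1$ groups, the coarser partition satisfies $r$ exact linear
equations. It should therefore exist only if there are at least $M^r$ coarse
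partitions that satisfy these equations approximately. The saddle point
calculation tests this condition only for the $k$ unmerged bins. We prove that
all the groupings must be tested, with one common distribution of the integers
over the bins, and that there is no further obstruction. The situation
resembles subgraph containment in random graphs, where the densest subgraph
decides, and the nonhierarchical random energy model of Bolthausen and Kistler
\cite{BoKi}.

For $k=2$ there is only one grouping, and our formula reduces to the threshold
conjectured in \cite{BCMP}. For every $k\ge3$, the critical surface has a part
where the entropy of perfect partitions vanishes continuously and a part where
it does not. Two of our results go beyond the conjectures of \cite{BCMP} even
for $k=2$. One gives the optimal discrepancy of the individual instance up to a
polynomial factor. The other describes the boundary of the sorted phase,
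including the point $(\kappa,b)=(0,b_c)$ where the three phases meet.

Section~\ref{sec:results} states the theorems. Section~\ref{sec:prelim}
explains the method and proves three general lemmas. Section~\ref{sec:var}
studies the variational problem. Sections~\ref{sec:perfect}, \ref{sec:hard} and
\ref{sec:sorted} treat the perfect, hard and sorted phases, and
Section~\ref{sec:open} lists what remains open.

\section{Statement of Main Results}\label{sec:results}

The integer $k\ge2$ is fixed, and $\log$ means $\log_2$. We assume $M\ge n$ and
write $X_j=\lceil MU_j\rceil$, where $U_1,\dots,U_n$ are independent and
uniform on $(0,1]$. Given positive integers $n_1,\dots,n_k$ with sum $n$, a
\emph{partition} is a map $\sigma:[n]\to[k]$ with $|\sigma^{-1}(a)|=n_a$. Its
discrepancy is
\[
d(\sigma)=\max_a\sum_{j:\sigma_j=a}X_j-\min_a\sum_{j:\sigma_j=a}X_j .
\]
Let $d_{opt}=\min_\sigma d(\sigma)$ and $\bar d=\max\{d_{opt},1\}$, and let
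$Z_n$ be the number of perfect partitions. For $q\in\R^k$ and $A\subseteq[k]$
we write $q(A)=\sum_{a\in A}q_a$. We call $A$ \emph{proper} if
$\emptyset\ne A\ne[k]$.

A \emph{grouping} is a set partition $\ga$ of $[k]$ with at least two blocks.
Let $\G$ be the set of groupings, and let $r_\ga=|\ga|-1$. We write $\ga_*$ for
the grouping into singletons, and $\ga_A=\{A,A^c\}$. For a probability vector
$q$ on $[k]$, put
\[
H_\ga(q)=-\sum_{B\in\ga}q(B)\log q(B),\qquad H(q)=H_{\ga_*}(q).
\]

The following definitions cover an instance and its limit at once. A
\emph{system} is a finite measure space $(J,\omega)$ with weights
$u:J\to[0,1]$ and sizes $\nu_1,\dots,\nu_k\ge0$ of sum $\omega(J)$. Let
$T=\int u\,d\omega$. A \emph{profile} is a measurable map $p$ from $J$ to the
probability vectors on $[k]$, that is, a fractional partition. It is
\emph{balanced} if
\[
\int p_a\,d\omega=\nu_a,\qquad \int u\,p_a\,d\omega=T/k\qquad(a\in[k]).
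\]
Put $H_\ga(p)=\int H_\ga(p(j))\,d\omega(j)$, a concave function of $p$, and
define
\begin{align}
K&=\max_{p\text{ balanced}}\ \min_{\ga\in\G}\ \frac{H_\ga(p)}{r_\ga},
\label{K}\\
S(h)&=\max\{H(p):\ p\text{ balanced},\ H_\ga(p)\ge r_\ga h
\text{ for all }\ga\in\G\}\qquad(h\le K).\label{S}
\end{align}
If balanced profiles exist, these maxima are attained, by weak compactness in
$L^2(\omega)$. Finally, let
\[
W(t)=\min\Big\{\int uf\,d\omega:\ 0\le f\le1,\ \int f\,d\omega=t\Big\},
\qquad
\Delta=\min_{A\text{ proper}}\Big\{\frac{|A|}kT-W(\nu(A))\Big\}.
\]
We call $\Delta$ the \emph{slack}. By Lemma~\ref{loads}, balanced profiles
exist exactly when $\Delta\ge0$.

The \emph{instance system} is $J=[n]$ with counting measure, weights $U_j$ and
sizes $n_a$. We denote its quantities by $K_n,S_n,\Delta_n$; for integer $t$,
$W(t)$ is the sum of the $t$ smallest $U_j$. Our first theorem is uniform in
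$M$ and in the sizes.

\begin{maintheorem}\label{T1}
For every $D\ge1$ there is $C=C(k,D)$ such that the following holds with
probability $1-O(n^{-D})$. If $\Delta_n\ge C\log n$, then
\begin{equation}\label{master}
\big|\log\bar d-(\log M-K_n)_+\big|\le
\mathcal E_n:=C\Big(1+\frac{K_n}{\Delta_n}\Big)\log n .
\end{equation}
If in addition $\log M\le K_n-\mathcal E_n$, then a perfect partition exists.
\end{maintheorem}

The \emph{limit system} for a probability vector $\beta$ is $J=[0,1]$ with
Lebesgue measure, $u(x)=x$ and $\nu=\beta$. Here $W(t)=t^2/2$, so the slack is
positive exactly on the open polytope
\[
\B=\big\{\beta:\ \beta(A)<\sqrt{|A|/k}\ \text{ for all proper }A\big\}.
\]
Its vertices are the permutations of $((\sqrt a-\sqrt{a-1})/\sqrt k)_{a\le k}$,
and it contains $\beta^0=(1/k,\dots,1/k)$. If $n_a/n\to\beta_a$ with
$\beta\in\B$, then $\mathcal E_n=O(\log n)$ w.h.p. For $\beta\in\B$ we denote
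\eqref{K} and \eqref{S} by $\kappa_c(\beta)$ and $S_\beta$. Thus
\begin{equation}\label{kc}
\kappa_c(\beta)=\max\Big\{\min_{\ga\in\G}\frac{H_\ga(p)}{|\ga|-1}:\
\int_0^1p_a\,dx=\beta_a,\ \int_0^1x\,p_a\,dx=\frac1{2k}\ \ (a\in[k])\Big\}.
\end{equation}

\begin{maintheorem}[Perfect and hard phases]\label{T2}
Let $\beta\in\B$, $n_a/n\to\beta_a$ and $n^{-1}\log M\to\kappa\in(0,\infty)$.
\begin{enumerate}
\item[(a)] If $\kappa<\kappa_c(\beta)$, then w.h.p.\ $Z_n\ge1$, and in
probability
\[
n^{-1}\log Z_n\to\Sigma(\kappa,\beta):=S_\beta(\kappa)-(k-1)\kappa>0 .
\]
\item[(b)] If $\kappa>\kappa_c(\beta)$, then w.h.p.\ $Z_n=0$, and
$n^{-1}\log d_{opt}\to\kappa-\kappa_c(\beta)$ in probability.
\end{enumerate}
\end{maintheorem}

The scaling window is described by the dual of \eqref{kc}. Let
$V=\{v\in\R^k:v([k])=0\}$ and
$\Lambda=\{\la\in[0,\infty)^\G:\sum_\ga\la_\ga r_\ga=1\}$, and write
$\bH=(H_\ga)_{\ga\in\G}$. For $\vt=(\la,\zeta,\eta)\in\Lambda\times V\times V$
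put
\begin{equation}\label{dual}
F_\la(z)=\max_q\{\la\cdot\bH(q)+q\cdot z\},\quad
\psi_\vt(x)=F_\la(\zeta x+\eta),\quad
L(\vt)=\int_0^1\psi_\vt\,dx-\eta\cdot\beta,
\end{equation}
where $q$ runs over the probability vectors on $[k]$.

\begin{maintheorem}[Scaling window]\label{T3}
Let $\beta\in\B$. Then $\kappa_c(\beta)=\min L>0$, and the set $\Theta$ of
minimizers is compact. Let $G$ be the continuous centered Gaussian process with
covariance $\operatorname{cov}(\psi_\vt(U_1),\psi_{\vt'}(U_1))$, and let
$\Xi=\min_{\vt\in\Theta}G(\vt)$. Suppose that $\beta\ne\beta^0$ and
$n_a=\beta_an+o(\sqrt n)$.
\begin{enumerate}
\item[(a)] If $\log M=\kappa_cn+t\sqrt n+o(\sqrt n)$, then
$\pr(Z_n\ge1)\to\pr(\Xi>t)$. This limit is continuous and strictly decreasing
in $t\in\R$.
\item[(b)] If $(\log M-\kappa_cn)/\sqrt n\to\infty$, then
$(\log(M/\bar d)-\kappa_cn)/\sqrt n$ converges in distribution to $\Xi$.
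\end{enumerate}
\end{maintheorem}

\begin{remark}\label{rem2}
For $k=2$ we have $F_\la(z)=\log(2^{z_1}+2^{z_2})$. After rescaling $\zeta$ and
$\eta$, the function $L\ln2$ is then the function $L$ of \cite{BCMP}. Hence
$\B$ is the range $b<\sqrt2-1$, and $\kappa_c$ is the upper curve of that
paper. For general $k$, Proposition~\ref{chain} shows that only explicit
iterates of this logarithm of a sum of exponentials are needed.
\end{remark}

The saddle point calculation of \cite{BCMP}, carried out for $k$ bins, would
predict the threshold
\[
\kappa_1(\beta)=\max_{p\text{ balanced}}H(p)/(k-1)\ \ge\ \kappa_c(\beta)
\]
and the entropy $(k-1)(\kappa_1-\kappa)$. Call $\beta^*\in\partial\B$ an
\emph{$A$-facet point} if $A$ is the only proper set with
$\beta^*(A)=\sqrt{|A|/k}$. Almost every boundary point is a facet point for
some $A$.

\begin{maintheorem}[Two kinds of transition]\label{T4}
\begin{enumerate}
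\item[(a)] If $k=2$ and $\beta\in\B$, or if $\beta$ is close enough to
$\beta^0$, then $\kappa_c=\kappa_1$ and
$\Sigma(\kappa,\beta)=(k-1)(\kappa_c-\kappa)$.
\item[(b)] Let $k\ge3$ and let $\beta^*$ be an $A$-facet point. There is $c>0$
such that, for all $\beta\in\B$ close enough to $\beta^*$,
\[
\kappa_c=\max_{p\text{ balanced}}H_{\ga_A}(p)\le\kappa_1-c,
\qquad\text{and}\qquad
\Sigma(\kappa,\beta)\ge c\ \text{ for all }\kappa<\kappa_c .
\]
\end{enumerate}
In both cases $\Theta$ is a single point, so $\Xi$ is Gaussian.
\end{maintheorem}

Remark~\ref{example} gives sizes for which $\Xi$ is not Gaussian. The last two
theorems concern the exterior and the boundary of $\B$.

\begin{maintheorem}[Sorted phase]\label{T5}
If $n_a/n\to\beta_a$ and $\beta$ lies outside the closure of $\B$, then in
probability
\[
\frac{d_{opt}}{Mn}\to\max_{A\ne\emptyset}\frac{\beta(A)^2}{2|A|}
-\min_{A\ne\emptyset}\frac{1-\beta(A^c)^2}{2|A|}>0 .
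\]
\end{maintheorem}

\begin{maintheorem}[Boundary of the sorted phase]\label{T6}
Let $\beta^*$ be an $A$-facet point and $t=\sqrt{|A|/k}$. Suppose that
$n_a/n\to\beta^*_a$, that $\sum_{a\in A}n_a=tn+s\sqrt n+o(\sqrt n)$ with
$s\in\R$, and that $n^{-3/4}\log M\to\hat\kappa\in(0,\infty]$. With
$\mathcal N$ standard normal, put
\[
\Upsilon=\frac{\pi}{\ln2}
\sqrt{\frac{2t}3\Big((1-t)\sqrt{t/3}\;\mathcal N-s\Big)_+}\ .
\]
Then $n^{-3/4}\log(M/\bar d)$ converges in distribution to
$\min\{\Upsilon,\hat\kappa\}$, and $\pr(Z_n\ge1)\to\pr(\Upsilon>\hat\kappa)$.
\end{maintheorem}

For $k=2$, this is the regime $b=b_c+2s/\sqrt n$, with $t=1/\sqrt2$.

\section{Preliminaries and Proof Strategy}\label{sec:prelim}

Throughout, $n$ is large and $c,C$ are positive constants that may change from
line to line. They depend only on $k$, $D$ and, where a limit is taken, on the
limiting parameters.

\subsection{The Strategy}

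We first reveal only the rounded weights
\[
y_j=\lceil nU_j\rceil/n .
\]
These determine the bin sums of every partition to within $O(M)$, and this is
enough to choose a good profile. Given the $y_j$, the $X_j$ are still
independent, and
\begin{equation}\label{atom}
|X_j/M-y_j|\le1/n,\qquad \max_x\pr(X_j=x\mid y_j)\le n/M .
\end{equation}
So each exact linear equation in the $X_j$ still has probability at most $n/M$.

To show that no good partition exists, we prove that every nearly balanced
partition has a merged version in a short list, and we apply \eqref{atom} to
the lists. To show that perfect partitions exist, we sample a partition from a
profile, as in \cite{BCMP} and in the maximum entropy method of \cite{BH}. We
condition the sample to be nearly balanced and to have typical probability
under every grouping. The exact balancing is left to $O(\log n)$ reserved
integers. A reserve of this kind is used for random integer programs in
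\cite{DF,BDM}. The error in the Fourier integral is controlled by the
probability that two samples have equal bin sums, as in the hashing argument of
Impagliazzo and Naor \cite{IN}. The groupings enter through this collision
probability.

\subsection{Sorted Profiles and the Slack}

In any system, $W$ is convex and $1$-Lipschitz, and
\begin{equation}\label{Wdual}
W(t)=\max_{0\le z\le1}\Big\{zt-\int(z-u)_+\,d\omega\Big\}.
\end{equation}
The next lemma is the usual greedy description of a base polytope.

\begin{lemma}\label{loads}
The load vectors $(\int up_a\,d\omega)_a$ of the profiles with
$\int p_a\,d\omega=\nu_a$ form the polytope
$\mathcal L=\{z:\ z([k])=T,\ z(A)\ge W(\nu(A))\text{ for all }A\}$.
\end{lemma}

\begin{proof}
Every load vector lies in $\mathcal L$, by the definition of $W$. For each
ordering of the bins there is a sorted profile, which fills the bins in that
order with the lightest remaining mass. Let $z\in\mathcal L$ and $v\in\R^k$,
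and label the bins so that $v_1\ge\dots\ge v_k$. Then
\[
v\cdot z=v_kT+\sum_{i<k}(v_i-v_{i+1})z([i])\ge v\cdot z',
\]
where $z'$ is the load vector of the sorted profile, for which
$z'([i])=W(\nu([i]))$. Hence $z$ is a convex combination of sorted load
vectors.
\end{proof}

The \emph{defect} of a profile is
\[
\Gamma(p)=\Big(\big({\textstyle\int} up_a\,d\omega-T/k\big)_a,\
\big({\textstyle\int} p_a\,d\omega-\nu_a\big)_a\Big)\in V\times V .
\]
We measure it in the $\ell^1$ norm $\|\cdot\|$. A map $\sigma:J\to[k]$ is
regarded as a profile with entries $0$ and $1$.

\begin{lemma}\label{repair}
Suppose that $\Delta>0$.
\begin{enumerate}
\item[(i)] Every $\nu_a$ is at least $\Delta$, and every $v\in V\times V$ with
$\|v\|\le\Delta$ is the defect of a profile.
\item[(ii)] If $\|\Gamma(p)\|\le\tau$, there is a balanced profile $p'$ with
$p'\ge p/(1+\tau/\Delta)$ pointwise and
$H_\ga(p')\ge H_\ga(p)/(1+\tau/\Delta)$ for all $\ga$.
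\end{enumerate}
\end{lemma}

\begin{proof}
(i) The Lipschitz property gives $\nu_a\ge T-W(\omega(J)-\nu_a)\ge\Delta$. If
$v=(v',v'')$, the sizes $\nu+v''$ are therefore nonnegative. For proper $A$,
\[
|A|T/k+v'(A)\ge W(\nu(A))+\Delta-\|v'\|\ge W(\nu(A)+v''(A)).
\]
Now apply Lemma~\ref{loads} with sizes $\nu+v''$.

(ii) Choose $q$ with $\Gamma(q)=-(\Delta/\tau)\Gamma(p)$, and put
$p'=(\Delta p+\tau q)/(\Delta+\tau)$. The entropy bound holds because $H_\ga$
is concave and nonnegative.
\end{proof}

\subsection{A Small Ball Estimate}

The conditioning described above will cost only a polynomial factor, by the
following lemma. It assumes nothing about the covariances, which may well be
degenerate in our application. The proof is a discrete form of the method of
bounding relative entropy by the energy of a drift; see \cite{Leh}.

\begin{lemma}\label{ball}
Let $\xi_1,\dots,\xi_N$ be independent centered random vectors in $\R^d$ with
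Euclidean norms $|\xi_j|\le1$. Then
$\pr(|\xi_1+\dots+\xi_N|\le12d)\ge\frac14(N+1)^{-6d}$.
\end{lemma}

\begin{proof}
Put $Q_j=\ex\,\xi_j\xi_j^{\sf T}$, and for $0\le j\le N$ let
\[
R_j=24d\,I+\sum_{i>j}Q_i,\qquad b_j=R_j^{-1}(\xi_1+\dots+\xi_j).
\]
Let $\tau\le\infty$ be the first $j$ with $|b_j|>1/2$. Let $\pr'$ be the
probability measure with density
$\prod_{j\le\tau\wedge N}(1-b_{j-1}\cdot\xi_j)$. Each factor lies in
$[1/2,3/2]$. Under $\pr'$, on $\{j\le\tau\}$ and given the past, $\xi_j$ has
mean $-Q_jb_{j-1}$ and covariance at most $\frac32Q_j$. Since
\[
b_j-b_{j-1}=R_j^{-1}(\xi_j+Q_jb_{j-1}),
\]
the process $b_{j\wedge\tau}$ is a $\pr'$-martingale starting at $0$.

The matrix $B=R_j^{-1/2}Q_jR_j^{-1/2}$ satisfies $0\preceq B\preceq I$, so
\[
R_j^{-1}-R_{j-1}^{-1}=R_j^{-1/2}B(I+B)^{-1}R_j^{-1/2}
\succeq\tfrac12R_j^{-1}Q_jR_j^{-1}.
\]
Summing the covariances of the increments, we get
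$\ex'\,b_{j\wedge\tau}b_{j\wedge\tau}^{\sf T}\preceq3R_j^{-1}$. In particular,
$\pr'(\tau\le N)\le12\operatorname{tr}R_N^{-1}=1/2$.

By $\ln(1+x)\le x$, the relative entropy $\mathcal K$ of $\pr'$ with respect to
$\pr$ satisfies
\[
\mathcal K\le\sum_j\ex'\big[\I(j\le\tau)\,b_{j-1}^{\sf T}Q_jb_{j-1}\big]
\le3\sum_j\operatorname{tr}(R_{j-1}^{-1}Q_j)
\le3\sum_j\ln\frac{\det R_{j-1}}{\det R_j}\le3d\ln(N+1).
\]
Every event $E$ satisfies $\pr'(E)\ln(1/\pr(E))\le\mathcal K+\ln2$. Take
$E=\{\tau>N\}$, on which $|\sum_j\xi_j|=24d\,|b_N|\le12d$.
\end{proof}

\section{Solution of the Variational Problem}\label{sec:var}

Call a system \emph{normalized} if $\omega$ is a probability measure on
$J=[0,1]$ and $u(x)=x$. Let $\delta$ be the supremum distance between the
distribution functions of $\omega$ and of Lebesgue measure. By \eqref{Wdual},
$|W(t)-t^2/2|\le\delta$. The instance gives a normalized system, with $\omega$
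the empirical measure of the $U_j$ and $\nu_a=n_a/n$. Its quantities are
$K_n/n$, $S_n(nh)/n$ and $\Delta_n/n$, and $\delta=O_p(n^{-1/2})$.

\subsection{Duality}

\begin{lemma}\label{duality}
Consider a normalized system with $\Delta>0$. Put
$L_\omega(\vt)=\int\psi_\vt\,d\omega-\eta\cdot\nu$ and
$\Phi(\la)=\max_{p\text{ balanced}}\la\cdot\bH(p)$. Then
\[
\Phi(\la)=\min_{\zeta,\eta\in V}L_\omega(\la,\zeta,\eta)\quad(\la\in\Lambda),
\qquad K=\min_{\la\in\Lambda}\Phi(\la)>0,
\]
and every minimizing $(\zeta,\eta)$ has norm at most $C/\Delta$.
\end{lemma}

\begin{proof}
Pointwise maximization gives
\begin{equation}\label{lagr}
L_\omega(\vt)=\sup_p\{\la\cdot\bH(p)+(\zeta,\eta)\cdot\Gamma(p)\},
\end{equation}
where $p$ runs over all profiles. Thus $L_\omega\ge\Phi$. The function
$v\mapsto\sup\{\la\cdot\bH(p):\Gamma(p)=v\}$ is concave, and it is finite near
$0$ by Lemma~\ref{repair}(i). Equality holds when $-(\zeta,\eta)$ is a
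supergradient of this function at $0$. The same lemma and \eqref{lagr} give
$L_\omega\ge c\Delta\|(\zeta,\eta)\|$, while $\Phi\le\log k$ on $\Lambda$. This
bounds the minimizers.

The set
$\mathcal R=\{h\in[0,\infty)^\G:h\le\bH(p)\text{ for some balanced }p\}$ is
compact and convex, and
$K=\max_{h\in\mathcal R}\min_{\la\in\Lambda}\la\cdot h$. The minimax theorem
gives $K=\min_\Lambda\Phi$. Finally, $K>0$ by Lemma~\ref{repair}(ii), applied
to the constant profile $\beta^0$.
\end{proof}

For the limit system, this proves the first assertion of Theorem~\ref{T3}. Call
a maximizer $p$ in \eqref{kc} \emph{optimal}, and call $\ga$ \emph{tight} for
$p$ if $H_\ga(p)=r_\ga\kappa_c$. For optimal $p$ and $\vt\in\Theta$,
\begin{equation}\label{slackness}
\kappa_c=L(\vt)\ge\la\cdot\bH(p)\ge\kappa_c .
\end{equation}
So $\la$ is supported on the tight groupings, and $p(x)$ attains the maximum in
$F_\la(\zeta x+\eta)$ for almost every $x$. Consequently,
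\begin{equation}\label{unique}
\text{if an optimal $p$ is positive and has just one tight grouping, then }
|\Theta|=1 .
\end{equation}
Indeed, $\la$ is then determined, and the first order condition at the interior
point $p(x)$ determines $\zeta x+\eta\in V$.

The same argument applies to the balanced profile $p^\circ$ that maximizes $H$,
which is unique by strict concavity. It shows that $p^\circ_a(x)$ is
proportional to $2^{\zeta_ax+\eta_a}$ for suitable $\zeta,\eta$. In particular,
$p^\circ$ is positive.

\begin{proposition}\label{chain}
Some $\vt\in\Theta$ has $\la$ supported on a chain $\ga_1,\dots,\ga_l$ of
successively finer groupings. For such $\la$, let $\ga_0=\{[k]\}$ and
$m_i=\la_{\ga_i}+\dots+\la_{\ga_l}$. Then $F_\la(z)=F^0_{[k]}$, where
\[
F^l_B=\max_{a\in B}z_a\quad(B\in\ga_l),\qquad
F^{i-1}_B=m_i\log\sum_{B'\in\ga_i,\ B'\subseteq B}2^{F^i_{B'}/m_i}
\quad(B\in\ga_{i-1}).
\]
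\end{proposition}

\begin{proof}
Among the minimizers of $\Phi$ on $\Lambda$, take one that maximizes
$\sum_\ga\la_\ga r_\ga^2$. Suppose that its support contains incomparable $\ga$
and $\ga'$. Let $\alpha$ be their coarsest common refinement and $\alpha'$
their finest common coarsening. (If $\alpha'$ has one block, then
$H_{\alpha'}=r_{\alpha'}=0$, and its weight is discarded below.) Submodularity
of entropy gives $H_\alpha+H_{\alpha'}\le H_\ga+H_{\ga'}$. The bipartite
intersection graph of $\ga$ and $\ga'$ has $|\ga|+|\ga'|$ vertices, $|\alpha|$
edges and $|\alpha'|$ components, so $r_\alpha+r_{\alpha'}\ge r_\ga+r_{\ga'}$.

Move a small weight $\eps$ from $\ga$ to $\alpha$ and from $\ga'$ to $\alpha'$,
obtaining $\la'$. Then
\[
\kappa_c\le\kappa_c\sum_\ga\la'_\ga r_\ga\le\Phi(\la')\le\Phi(\la)=\kappa_c .
\]
So $\la'\in\Lambda$ is again a minimizer, and
$r_\alpha+r_{\alpha'}=r_\ga+r_{\ga'}$. Since $r_\alpha>\max\{r_\ga,r_{\ga'}\}$,
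the weighted sum of squares has increased, a contradiction.

For a chain, $\la\cdot\bH=\sum_im_i(H_{\ga_i}-H_{\ga_{i-1}})$ is a weighted sum
of conditional entropies. The recursion follows by maximizing over the
conditional distributions, from level $l$ back to level $1$.
\end{proof}

\subsection{Passage to the Limit}

\begin{lemma}\label{limits}
Let $\beta\in\B$ and $n_a/n\to\beta_a$. Then w.h.p.\ $\Delta_n\ge cn$. In
probability, $K_n/n\to\kappa_c$, and $S_n(h_n)/n\to S_\beta(\kappa)$ whenever
$h_n/n\to\kappa<\kappa_c$. If $n_a=\beta_an+o(\sqrt n)$, then
$(K_n-\kappa_cn)/\sqrt n$ converges in distribution to $\Xi$.
\end{lemma}

\begin{proof}
The first claim follows from $|W(t)-t^2/2|\le\delta$. By Lemma~\ref{duality},
we may then restrict $\vt$ to a fixed compact set. On this set the $\psi_\vt$
are uniformly Lipschitz in $x$ and continuous in $\vt$. Let $\alpha_n$ be the
empirical process of the $U_j$. Integration by parts gives, uniformly in $\vt$,
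\[
L_\omega(\vt)=L(\vt)+n^{-1/2}G_n(\vt)+O\big(\max_a|n_a/n-\beta_a|\big),
\qquad G_n(\vt)=-\int_0^1\alpha_n\psi_\vt'\,dx .
\]
By Donsker's theorem, $G_n$ converges in distribution, in the uniform norm, to
$G(\vt)=-\int_0^1\alpha\,\psi_\vt'\,dx$, where $\alpha$ is a Brownian bridge.
This process has the covariance stated in Theorem~\ref{T3}.

It follows that $\Phi$ converges in probability, uniformly on $\Lambda$, and so
$K_n/n\to\kappa_c$. The support function of $\mathcal R$ is
$\la\mapsto\Phi(\la_+)$, so $\mathcal R$ converges in the Hausdorff metric. If
the Hausdorff distance in the maximum norm is at most a small $\eps$, then
\[
S_\beta(h_n/n+\eps)-\eps\le S_n(h_n)/n\le S_\beta(h_n/n-\eps)+\eps .
\]
As $S_\beta$ is concave, it is continuous at $\kappa<\kappa_c$.

For the last claim we use the standard argument for values of stochastic
programs \cite{Sha}. We have
\[
(K_n-\kappa_cn)/\sqrt n=\min_\vt\{\sqrt n\,(L(\vt)-\kappa_c)+G_n(\vt)\}+o_p(1).
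\]
By Skorokhod representation, assume that $G_n\to G$ uniformly. The first term
in braces is nonnegative, vanishes on $\Theta$, and tends to infinity uniformly
outside each neighborhood of $\Theta$. So the minimum tends to $\min_\Theta G$.
\end{proof}

We shall use twice the inequality
\begin{equation}\label{unif}
\frac{H_\ga(\beta^0)}{r_\ga}\ge\frac{\log k}{k-1},
\qquad\text{with equality only for }\ga=\ga_* .
\end{equation}
To prove it, note that $x\log x/(x-1)$ is strictly increasing for $x>1$. Hence
$|B|\log|B|\le(|B|-1)k\log k/(k-1)$, strictly if $1<|B|<k$. Insert this in
$H_\ga(\beta^0)=\log k-k^{-1}\sum_B|B|\log|B|$.

\begin{lemma}\label{nondeg}
If $\beta\in\B$ and $\beta\ne\beta^0$, the distribution function of $\Xi$ is
continuous and strictly increasing.
\end{lemma}

\begin{proof}
Let $p$ be optimal and $\vt\in\Theta$. By \eqref{slackness} and Jensen's
inequality, $\kappa_c=\la\cdot\bH(p)\le\la\cdot\bH(\beta)$. Suppose that
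equality holds, and take $\ga$ with $\la_\ga>0$. Then $\sum_{a\in B}p_a$ is
almost everywhere constant for each $B\in\ga$, and balance forces this constant
to be $|B|/k$. Since $\ga$ is tight, \eqref{unif} gives
$\kappa_c\ge\log k/(k-1)$. This contradicts $\kappa_c\le H(\beta)/(k-1)$.
Therefore
\[
\psi_\vt(0)\ge\la\cdot\bH(\beta)+\eta\cdot\beta>\kappa_c+\eta\cdot\beta
=\int_0^1\psi_\vt\,dx .
\]
By compactness there is $\eps\in(0,1)$ such that
$g(\vt):=\operatorname{cov}(\psi_\vt(U_1),\I(U_1\le\eps))\ge c$ on $\Theta$.
Gaussian regression gives $G=g\,\alpha(\eps)/(\eps-\eps^2)+G'$, with $G'$
independent of $\alpha(\eps)$. Given $G'$, the variable $\Xi$ is the image of
the Gaussian $\alpha(\eps)$ under an increasing homeomorphism of $\R$.
\end{proof}

\subsection{The Neighborhood of a Facet}

\begin{lemma}\label{facet}
Let $\beta^*$ be an $A$-facet point. Consider a sequence of normalized systems
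with $\nu\to\beta^*$, $\delta\to0$, $\Delta>0$ and $\delta^2/\Delta\to0$.
Eventually there is a positive balanced profile $p$ that maximizes $H_{\ga_A}$
and has $H_\ga(p)\ge c$ for all $\ga\ne\ga_A$. Moreover,
\[
K=H_{\ga_A}(p)\sim\frac\pi{\ln2}\sqrt{2\Delta/3}\to0 .
\]
\end{lemma}

\begin{proof}
Put $t=\sqrt{|A|/k}$. Eventually $\Delta=t^2T-W(\nu(A))$, and $\Delta\to0$.

\emph{Dividing the mass between $A$ and $A^c$.} For $\xi$ of order
$\Delta^{-1/2}$, let $f(x)=1/(1+e^{\xi(x-z)})$. Here $z$, a continuous function
of $\xi$, is chosen so that $\int f\,d\omega=\nu(A)$. The integrals of a
function against $\omega$ and against Lebesgue measure differ by at most
$\delta$ times its total variation. Hence $z=\nu(A)+O(\delta+e^{-c\xi})$.

Let $f_0$ be a decreasing step function that attains $W(\nu(A))$. It differs
from $\I(x\le z)$ only on an interval around $z$ whose length and $\omega$-mass
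are $O(\delta+e^{-c\xi})$. Since $f$ and $f_0$ have the same integral,
\begin{align*}
\int xf\,d\omega-W(\nu(A))&=\int(x-z)(f-f_0)\,d\omega
=\int\frac{|x-z|}{1+e^{\xi|x-z|}}\,d\omega+O(\delta^2+e^{-c\xi})\\
&=\frac{\pi^2}{6\xi^2}+O\big(\delta/\xi+\delta^2+e^{-c\xi}\big).
\end{align*}
The error is $o(\Delta)$. By continuity, some $\xi\sim\pi/\sqrt{6\Delta}$ gives
$\int xf\,d\omega=t^2T$. Let $h_2$ be the binary entropy in bits. Since
$\int_\R h_2(1/(1+e^x))\,dx=\pi^2/(3\ln2)$, this $\xi$ gives
\[
\int h_2(f)\,d\omega=\frac{\pi^2}{3\xi\ln2}+O(\delta+e^{-c\xi})
\sim\frac\pi{\ln2}\sqrt{2\Delta/3}.
\]
For any balanced $p'$, the function $f'=\sum_{a\in A}p'_a$ has the same
integrals against $1$ and $x$ as $f$. The derivative of $h_2$ at $f(x)$ is
affine in $x$. By concavity, therefore,
$H_{\ga_A}(p')=\int h_2(f')\,d\omega\le\int h_2(f)\,d\omega$.

\emph{Dividing the mass within $A$ and within $A^c$.} Consider the system with
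measure $f\omega$, bins $A$ and sizes $(\nu_a)_{a\in A}$, and the analogous
system with measure $(1-f)\omega$ and bins $A^c$. The two measures converge
weakly to Lebesgue measure on $[0,t]$ and on $[t,1]$. By \eqref{Wdual}, the
terms in the definitions of their slacks converge to
\[
\frac12\Big(\frac{|B|}k-\beta^*(B)^2\Big)\quad(\emptyset\ne B\subsetneq A),
\qquad
\frac12\Big(\frac{|A\cup B|}k-\beta^*(A\cup B)^2\Big)
\quad(\emptyset\ne B\subsetneq A^c).
\]
These limits are positive. Lemma~\ref{repair}(ii), applied to uniform profiles,
gives balanced profiles $q$ on $A$ and $q'$ on $A^c$ with all entries at least
$c$. (For a single bin this is trivial.)

The profile $p=fq+(1-f)q'$ is positive and balanced, and
$H_{\ga_A}(p)=\int h_2(f)\,d\omega$. Any other grouping separates two bins of
$A$ or two bins of $A^c$. For such a grouping,
$H_\ga(p)\ge\int[fH_\ga(q)+(1-f)H_\ga(q')]\,d\omega\ge c$.
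\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
(a) It suffices to show that $H_\ga(p^\circ)>r_\ga\kappa_1$ for all
$\ga\ne\ga_*$. Then $p^\circ$ attains both \eqref{K} and \eqref{S}, and
\eqref{unique} applies. For $k=2$ there is nothing to check. As
$\beta\to\beta^0$, Lemma~\ref{repair}(ii) applied to the constant profile
$\beta^0$ shows that $H(p^\circ)\to\log k$. Thus $p^\circ\to\beta^0$ in
measure, and the claim follows from \eqref{unif}.

(b) Apply Lemma~\ref{facet} with $\delta=0$. Its profile $p$ is optimal and
satisfies the hypothesis of \eqref{unique}. Since $k\ge3$, we have
$\ga_*\ne\ga_A$. So $(k-1)\kappa_1\ge S_\beta(\kappa)\ge H(p)\ge c$ for all
$\kappa<\kappa_c$, while $\kappa_c\to0$ as $\beta\to\beta^*$.
\end{proof}

\begin{remark}\label{example}
Let $k=3$ and $\beta=(1-2s,s,s)\in\B$, and let $h(s)$ be the maximum of
$H_{\ga_{\{1\}}}$ over balanced profiles. By symmetry and concavity we may take
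$p_2=p_3$ in \eqref{kc}. Then $H=H_{\ga_{\{1\}}}+2s$, and subadditivity of
entropy gives $H_{\ga_{\{2\}}}=H_{\ga_{\{3\}}}\ge H/2$. Hence
\[
\kappa_1=h(s)/2+s,\qquad\kappa_c=\min\{h(s),\ h(s)/2+s\}.
\]
The function $h$ is concave, $h(1/3)>2/3$, and $h(s)\to0$ as $s\to1/\sqrt6$ by
Lemma~\ref{facet}. So $h(s)=2s$ for some $s\in(1/3,1/\sqrt6)$. If $n_2=n_3$,
the same minimum formula holds for $K_n$. The proofs of \eqref{unique} and
Lemma~\ref{limits}, with $\la$ held fixed, show that the instance version of
$h$ has a centered Gaussian fluctuation $G_0$. At this value of $s$, therefore,
$\Xi$ has the law of $\min\{G_0,G_0/2\}$. It is nondegenerate by
Lemma~\ref{nondeg}, and so it is not Gaussian.
\end{remark}

\section{The Perfect Phase}\label{sec:perfect}

Put $r=k-1$ and $m=\lceil C_1\log n\rceil$, where $C_1=C_1(k,D)$ is large.
Split $[n]$ into $J_0=[r]$, a reserve $J_1$ of $m$ indices, and the remainder
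$J_2$. The \emph{reduced system} is $J_2$ with counting measure, weights $y_j$
and sizes $\nu_a=n_a-(m+r)/k$, which we assume to be nonnegative. In this
section all probabilities are conditional on $(y_j)_{j\in J_2}$.

\begin{proposition}\label{exist}
Let $p$ be a balanced profile of the reduced system and let $M\ge n$ be an
integer, both depending only on $(y_j)_{j\in J_2}$. Suppose that
$H_\ga(p)\ge r_\ga\log M$ for all $\ga\in\G$. Then, with probability
$1-O(n^{-D})$, the integers $X_j=\lceil MU_j\rceil$, $j\in[n]$, have at least
$2^{H(p)}M^{-r}\ge1$ perfect partitions.
\end{proposition}

\subsection{A Measure on Nearly Balanced Partitions}

For a map $\sigma$ into $[k]$, the \emph{merged map} $\ga\sigma$ sends $j$ to
the block of $\ga$ that contains $\sigma_j$. For a profile $p$ on a finite set,
with values written $p_j$, put
\begin{equation}\label{info}
I^p_\ga(\sigma)=-\sum_j\log p_j\big((\ga\sigma)_j\big).
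\end{equation}
Thus $2^{-I^p_\ga(\sigma)}$ is the probability of the merged map $\ga\sigma$
under the product measure $\bigotimes_jp_j$.

\begin{lemma}\label{spread}
There is $C_0=C_0(k)$ with the following property. For every balanced profile
$p$ of the reduced system, there is a probability measure $\mu$ on $[k]^{J_2}$,
supported on maps with $\|\Gamma(\sigma)\|\le C_0$, such that
\begin{equation}\label{spreadeq}
\max_\rho\mu(\ga\sigma=\rho)\le n^{C_0}2^{-H_\ga(p)}\qquad(\ga\in\G).
\end{equation}
\end{lemma}

\begin{proof}
Let $\tilde p=(1-1/n)p+\beta^0/n$. Then $\|\Gamma(\tilde p)\|\le C$ and
$H_\ga(\tilde p)\ge H_\ga(p)-\log k$. Draw the $\sigma_j$ independently from
the $\tilde p_j$. For each $j$, form the vector with the $d=2k+|\G|$
coordinates
\[
\I(\sigma_j=a),\qquad y_j\I(\sigma_j=a),\qquad
-\log\tilde p_j\big((\ga\sigma)_j\big)/\log(nk).
\]
They all lie in $[0,1]$. Center these vectors, divide them by $\sqrt d$, and
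apply Lemma~\ref{ball}. Since
$\ex I^{\tilde p}_\ga(\sigma)=H_\ga(\tilde p)$, we obtain an event of
probability at least $n^{-C}$ on which $\|\Gamma(\sigma)\|\le C$ and
$I^{\tilde p}_\ga(\sigma)\ge H_\ga(p)-C\log n$ for all $\ga$. These constants
depend only on $k$. Let $\mu$ be the law of $\sigma$ given this event.
\end{proof}

\subsection{Proof of Proposition~\ref{exist}}

Place item $a\in J_0$ in bin $a$. Assign the items of $J_1$ independently and
uniformly, and those of $J_2$ according to $\mu$, independently of $J_1$. Let
$e_1,\dots,e_r$ be the standard basis of $\Z^r$, let $e_k=0$, and put
\[
Y_i(\sigma)=\sum_{j\in J_i}(X_je_{\sigma_j},\,e_{\sigma_j})\in\Z^{2r}
\qquad(i=1,2).
\]
With $T_X=\sum_{j\le n}X_j$, the integers $t_a=\lfloor(T_X+a-1)/k\rfloor$,
$a\in[k]$, sum to $T_X$ and differ by at most $1$. So $\sigma$ is a perfect
partition with the right sizes whenever
\[
Y_1+Y_2=w=(w',w''),\qquad w'=(t_a-X_a)_{a\le r},\quad w''=(n_a-1)_{a\le r}.
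\]
Let $P$ be the probability of this event for fixed $X_1,\dots,X_n$. Write
$\mathrm e(x)=e^{2\pi ix}$, and let $f_i(\theta,\phi)$ be the mean of
$\mathrm e((\theta,\phi)\cdot Y_i)$ over $\sigma$. Then
\begin{equation}\label{fourier}
P=\int_{[-1/2,1/2]^{2r}}f_1f_2\,
\mathrm e(-w'\cdot\theta-w''\cdot\phi)\,d\theta\,d\phi .
\end{equation}
Here $f_1=\prod_{j\in J_1}g(X_j\theta+\phi)$, where
$g(z)=k^{-1}(1+\sum_{a\le r}\mathrm e(z_a))$. Expanding $|g|^2$ gives
\begin{equation}\label{gbound}
|g(z)|^2\le1-2k^{-2}\sum_{a\le r}(1-\cos2\pi z_a).
\end{equation}
Let $P_1$ be the contribution to \eqref{fourier} of the box
$\mathfrak M=\{|\theta|_\infty\le1/(8M),\ |\phi|_\infty\le1/8\}$, and let
$P_2=P-P_1$.

\medskip\noindent\emph{Step 1: the main term.}
By Hoeffding's inequality, with probability $1-O(e^{-cm})$ the numbers $X_j/M$,
$j\in J_1$, have empirical variance at least $1/20$. Assume this event. Divide
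the first $r$ coordinates of $Y_1$ by $M$, and let $mQ$ be the covariance
matrix of the resulting vector. Then $Q$ is the tensor product of the empirical
second moment matrix of $(X_j/M,1)$ with the covariance matrix of
$e_{\sigma_j}$. So the eigenvalues of $Q$ lie in $[c,C]$.

Let $\bar Y_1$ be the mean of $Y_1$ over $\sigma$, and fix $\sigma$ in the
support of $\mu$. The $a$-th coordinate of $w-\bar Y_1-Y_2(\sigma)$, $a\le r$,
equals
\[
-\sum_{j\in J_2}X_j\big(\I(\sigma_j=a)-1/k\big)+O(M)=O(M),
\]
by Lemma~\ref{spread} and \eqref{atom}. The last $r$ coordinates are $O(1)$, by
the choice of the $\nu_a$.

Substitute $v=\sqrt m\,(M\theta,\phi)$. On $\mathfrak M$ we have
$|X_j\theta+\phi|_\infty\le1/4$, so \eqref{gbound} gives
\[
|f_1|\le\exp\Big(-c\sum_{j\in J_1}|X_j\theta+\phi|^2\Big)\le e^{-c|v|^2}.
\]
For bounded $v$, Taylor expansion gives
\[
f_1\,\mathrm e\big((Y_2(\sigma)-w)\cdot(\theta,\phi)\big)
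=\exp(-2\pi^2v^{\sf T}Qv)+O(m^{-1/2}),
\]
uniformly in $\sigma$ and in the weights. Integrating over $\mathfrak M$ and
averaging over $\mu$, we find
\begin{equation}\label{P1}
P_1=(1+o(1))(2\pi Mm)^{-r}(\det Q)^{-1/2},\qquad\text{so}\qquad
|P_1|\ge2c_2(Mm)^{-r}
\end{equation}
for some $c_2=c_2(k)>0$.

\medskip\noindent\emph{Step 2: decay outside $\mathfrak M$.}
Let $(\theta,\phi)\notin\mathfrak M$, and let $X$ be uniform on $[M]$. If some
$|\theta_a|\ge1/(16M)$, then
\[
|\ex\,\mathrm e(X\theta_a)|
=\frac{|\sin\pi M\theta_a|}{M|\sin\pi\theta_a|}\le1-c .
\]
Otherwise some $|\phi_a|>1/8$, and $X\theta_a+\phi_a$ is always at distance at
least $1/16$ from $\Z$. In both cases \eqref{gbound} gives
\begin{equation}\label{decay}
\ex|f_1(\theta,\phi)|^2\le e^{-cm},\qquad c=c(k).
\end{equation}

\medskip\noindent\emph{Step 3: collisions.}
By Parseval's identity, $\int|f_2|^2$ is the probability that
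$Y_2(\sigma)=Y_2(\sigma')$ for independent $\sigma,\sigma'$ with law $\mu$. Fix
$\sigma$ and $\sigma'$. Consider the graph on $[k]$ with edges
$\{\sigma_j,\sigma'_j\}$, $j\in J_2$, and let $\ga$ be its partition into
components, possibly with just one block. Then $\ga\sigma=\ga\sigma'$.

A spanning forest of this graph gives $k-|\ga|$ indices $j$ whose vectors
$e_{\sigma_j}-e_{\sigma'_j}$ are linearly independent. Given all other weights,
the equation $Y_2(\sigma)=Y_2(\sigma')$ allows at most one value for the $X_j$
with these indices. By \eqref{atom}, its probability is at most
$(n/M)^{k-|\ga|}$.

On the other hand, \eqref{spreadeq} and the hypothesis on $p$ give
\[
(\mu\otimes\mu)(\ga\sigma=\ga\sigma')\le n^{C_0}M^{-(|\ga|-1)},
\]
which is trivially true if $|\ga|=1$. The powers of $M$ in the last two bounds
multiply to $M^{-r}$ for every $\ga$. Since $\mu$ depends only on
$(y_j)_{j\in J_2}$, summing over $\ga$ yields
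\begin{equation}\label{collision}
\ex\int|f_2|^2\le Cn^{C_0+k}M^{-r}.
\end{equation}

\medskip\noindent\emph{Step 4: the error term.}
For $z\in\Z^r$, let $P_2(z)$ be the integral $P_2$ with $w'$ replaced by $z$.
This function does not depend on $X_1,\dots,X_r$. Parseval's identity in
$\theta$ and the Cauchy--Schwarz inequality in $\phi$ give
\[
\sum_z|P_2(z)|^2\le\int_{\mathfrak M^c}|f_1f_2|^2 .
\]

Fix the $X_j$ with $j>r$. We claim that $(X_1,\dots,X_r)\mapsto w'$ is at most
$k$-to-one. Indeed, $\sum_{a\le r}w'_a=\sum_{j>r}X_j-t_k$, so $w'$ determines
$t_k=\lceil T_X/k\rceil$. This leaves $k$ values for $T_X$, and each of them
determines all the $t_a$ and $X_a=t_a-w'_a$. So every value of $w'$ has
conditional probability at most $kM^{-r}$. As $f_1$ and $f_2$ are independent,
\eqref{decay} and \eqref{collision} now give
\[
\ex|P_2|^2\le kM^{-r}\int_{\mathfrak M^c}\ex|f_1|^2\,\ex|f_2|^2
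\le Cn^{C_0+k}e^{-cm}M^{-2r}.
\]

The constants $c$ and $C_0$ do not depend on $C_1$. For $C_1$ large, Markov's
inequality and \eqref{P1} show that $P\ge c_2(Mm)^{-r}$ with probability
$1-O(n^{-D})$. By \eqref{spreadeq}, a single partition contributes at most
$k^{-m}n^{C_0}2^{-H(p)}$ to $P$. Hence
\[
Z_n\ge c_2m^{-r}k^mn^{-C_0}\,2^{H(p)}M^{-r}\ge2^{H(p)}M^{-r}
\]
for $C_1$ large.\qed

\section{The Hard Phase}\label{sec:hard}

\subsection{Lower Bounds on the Discrepancy}

We need a weighted form of an inequality of Csisz\'ar \cite{Csi} and Tops\o e
\cite{Top} for maximum entropy distributions.

\begin{lemma}\label{topsoe}
Let $\la\in[0,\infty)^\G$, and let $p$ maximize $\la\cdot\bH$ over a convex set
$\mathcal Q$ of profiles on $[n]$. Then every map $\sigma:[n]\to[k]$ that lies
in $\mathcal Q$ satisfies
$\sum_{\ga:\la_\ga>0}\la_\ga I^p_\ga(\sigma)\le\la\cdot\bH(p)$.
\end{lemma}

\begin{proof}
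Let $q=(1-\eps)p+\eps\sigma\in\mathcal Q$. Since relative entropy is
nonnegative,
\[
H_\ga(q)=(1-\eps)\sum_j\sum_{B\in\ga}p_j(B)\log\frac1{q_j(B)}
+\eps I^q_\ga(\sigma)\ge(1-\eps)H_\ga(p)+\eps I^q_\ga(\sigma).
\]
By maximality of $p$, we get
$\sum_\ga\la_\ga I^q_\ga(\sigma)\le\la\cdot\bH(p)$. Let $\eps\downarrow0$.
\end{proof}

In this subsection we condition on $y=(y_1,\dots,y_n)$. Let $\mathcal Q$ be the
set of profiles on $[n]$ with $\|\Gamma(p)\|\le2k$, the defect being computed
with weights $y_j$ and sizes $n_a$. By \eqref{atom}, $\mathcal Q$ contains
every partition with $d(\sigma)\le M$. Define $K^+$ and $S^+$ by \eqref{K} and
\eqref{S}, with $\mathcal Q$ in place of the balanced profiles.

\begin{proposition}\label{nonexist}
Let $h=\log M-(D+1)\log n$, and suppose that $\mathcal Q\ne\emptyset$. With
probability $1-O(n^{-D})$,
\begin{enumerate}
\item[(i)] $\log\bar d\ge h-K^+$;
\item[(ii)] if $h<K^+$, then $Z_n\le2^{S^+(h)-(k-1)h}$.
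\end{enumerate}
\end{proposition}

\begin{proof}
Let a profile $p$, a real $x$ and $d_0\in[1,M]$ depend only on $y$. We first
show that
\begin{equation}\label{first}
\ex\,\#\{\ga\sigma:\ d(\sigma)\le d_0,\ I^p_\ga(\sigma)\le x\}
\le2^x(3kd_0n/M)^{r_\ga}.
\end{equation}
At most $2^x$ merged maps have $I^p_\ga\le x$, since each has probability at
least $2^{-x}$ under a product measure. Fix one that comes from a partition, so
that all its groups are nonempty. If it comes from a partition with
$d(\sigma)\le d_0$, its group sums $\ell_B$ satisfy
$|\ell_B/|B|-\ell_{B_0}/|B_0||\le d_0$, where $B_0$ is a fixed block. Pick one
item in each group $B\ne B_0$, and condition on all other weights. Each picked
weight is then confined to at most $2kd_0+1$ values, and \eqref{atom} gives
\eqref{first}.

(i) We may assume that $d_0:=2^{h-K^+}\ge1$. As in Lemma~\ref{duality}, the
minimax theorem gives $\la\in\Lambda$ with
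$\max_{\mathcal Q}\la\cdot\bH=K^+$. Let $p$ be a maximizer. By
Lemma~\ref{topsoe}, every partition with $d(\sigma)\le d_0$ has
$I^p_\ga(\sigma)\le r_\ga K^+$ for some $\ga$. By \eqref{first}, such a
partition exists with probability at most $\sum_\ga(3kn^{-D})^{r_\ga}$.

(ii) Since $h<K^+$, Slater's condition holds. So there is $\la\ge0$ with
\[
\max_{p\in\mathcal Q}\Big\{H(p)+\sum_\ga\la_\ga(H_\ga(p)-r_\ga h)\Big\}
=S^+(h).
\]
Let $p$ be a maximizer. By Lemma~\ref{topsoe}, every perfect partition
satisfies
\[
I^p_{\ga_*}(\sigma)+\sum_{\ga:\la_\ga>0}\la_\ga(I^p_\ga(\sigma)-r_\ga h)
\le S^+(h).
\]
By \eqref{first} with $d_0=1$, with probability $1-O(n^{-D})$ no perfect
partition has $I^p_\ga\le r_\ga h$ for any $\ga$. In that case all perfect
partitions have $I^p_{\ga_*}\le S^+(h)$. By \eqref{first} again, the expected
number of perfect partitions with this last property is at most
$2^{S^+(h)-(k-1)h}(3kn^{-D})^{k-1}$. Markov's inequality finishes the proof.
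\end{proof}

\subsection{Proofs of Theorems~\ref{T1}, \ref{T2} and \ref{T3}}

It remains to compare the instance system with its two approximations. Suppose
that $\Delta_n\ge Cm$ with $C$ large.

By Lemma~\ref{repair}(i), the sizes of the reduced system are positive.
Deleting $m+r$ items, rounding the weights and adjusting the sizes change $T$
and each $W(\nu(A))$ by $O(m)$. So the reduced system has slack at least
$\Delta_n/2$. Restricting a balanced profile $p$ of the instance to $J_2$
creates a defect $O(m)$ and lowers each entropy by $O(m)$. By
Lemma~\ref{repair}(ii), the reduced system has a balanced profile $p'$ with
\begin{equation}\label{down}
H_\ga(p')\ge\big(1-O(m/\Delta_n)\big)H_\ga(p)-O(m)\qquad(\ga\in\G).
\end{equation}

Every balanced profile of the instance lies in $\mathcal Q$, so $K^+\ge K_n$.
Conversely, any $p\in\mathcal Q$ has defect at most $3k$ in the instance
system. So that system has a balanced profile $p'$ with
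\begin{equation}\label{up}
H_\ga(p')\ge H_\ga(p)/(1+3k/\Delta_n)\qquad(\ga\in\G).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T1}]
By \eqref{up}, $K^+\le K_n(1+3k/\Delta_n)$. Proposition~\ref{nonexist}(i) and
$\bar d\ge1$ then give the lower bound on $\log\bar d$ in \eqref{master}.

Let $K^-$ be the value \eqref{K} of the reduced system. By \eqref{down},
$K^-\ge K_n-\mathcal E_n/2$ if the constant in $\mathcal E_n$ is large. Put
$M'=\min\{M,\lfloor2^{K^-}\rfloor\}$, which depends only on $(y_j)_{j\in J_2}$.
If $M'\ge n$, then with probability $1-O(n^{-D})$ Proposition~\ref{exist} gives
a perfect partition $\sigma$ of the integers $\lceil M'U_j\rceil$. There are
three cases.
\begin{itemize}
\item If $M'=M$, then $\bar d=1$. This proves the last assertion of the
theorem.
\item If $n\le M'<M$, the bin sums of the $U_j$ under $\sigma$ differ by at
most $(n+1)/M'$. So $d_{opt}\le(n+1)M/M'+n$.
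\item If $M'<n$, we use the trivial bound $d_{opt}\le nM$.
\end{itemize}
In each case $\bar d\le n^2M/M'$. Hence
$\log\bar d\le(\log M-K^-)_++2\log n+1$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T2} and \ref{T3}]
By Lemma~\ref{limits}, w.h.p.\ $\Delta_n\ge cn$, and so
$\mathcal E_n=O(\log n)$. Theorem~\ref{T2}(b) and Theorem~\ref{T3}(a),(b) now
follow from Theorem~\ref{T1} and Lemmas~\ref{limits} and \ref{nondeg}.

For Theorem~\ref{T2}(a), note that the entropy losses in \eqref{down} and
\eqref{up} are $O(\log n)$. Apply Proposition~\ref{exist} to a profile that
attains $S(\log M)$ in the reduced system, and apply
Proposition~\ref{nonexist}(ii). We obtain, w.h.p.,
\begin{equation}\label{count}
S_n(\log M+C\log n)-C\log n\le\log(Z_nM^{k-1})
\le S_n(\log M-C\log n)+C\log n .
\end{equation}
Lemma~\ref{limits} gives the limit $\Sigma(\kappa,\beta)$. It is positive
because an optimal profile shows that $S_\beta(\kappa)\ge(k-1)\kappa_c$.
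\end{proof}

\section{The Sorted Phase and Its Boundary}\label{sec:sorted}

In this section $W$, $T$ and $\nu=(n_a)_a$ refer to the instance system.

\begin{proof}[Proof of Theorem~\ref{T5}]
We show that every instance satisfies
\begin{equation}\label{sorted}
\frac{d_{opt}}M=\max_{A\ne\emptyset}\frac{W(\nu(A))}{|A|}
-\min_{A\ne\emptyset}\frac{T-W(\nu(A^c))}{|A|}+O(1).
\end{equation}
The law of large numbers then gives the limit. It is positive because, outside
the closure of $\B$, its first term exceeds $1/(2k)$, while $A=[k]$ shows that
its second term is at most $1/(2k)$.

For any $z\in\mathcal L$, the maximum in \eqref{sorted} is at most $\max_az_a$,
and the minimum is at least $\min_az_a$. Following Fujishige \cite{Fuj}, we
show that both are equalities at the point $z\in\mathcal L$ of least Euclidean
norm. Call $A$ \emph{saturated} if $z(A)=W(\nu(A))$. Since $W$ is convex,
$A\mapsto W(\nu(A))$ is supermodular, so the saturated sets are closed under
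union and intersection. If $z_a>z_b$, some saturated set contains $a$ but not
$b$; otherwise we could lower the norm by moving load from $a$ to $b$. Hence
every set $\{a:z_a>x\}$ is saturated. The two equalities follow by taking for
$A$ the bins of largest load and the bins of smallest load, respectively.

The profiles with sizes $n_a$ and load vector $z$ form a polytope defined by
nonnegativity and $n+2(k-1)$ equations. A vertex of it splits at most $2(k-1)$
items between bins. Reassign these items whole, in any way that respects the
integers $n_a$. This changes each load by $O(1)$. Replacing $U_j$ by $X_j/M$
changes each load by at most $n/M\le1$, and \eqref{sorted} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T6}]
Let $N=\nu(A)$. W.h.p.\ $\Delta_n=t^2T-W(N)$, since the other terms in the
definition of $\Delta_n$ are of order $n$. For $W(N)$, the maximum in
\eqref{Wdual} is attained at the $N$-th order statistic, which is
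$t+O_p(n^{-1/2})$. Between this point and $t$, the function being maximized has
slope $O_p(\sqrt n)$. Hence
\[
\Delta_n=\sum_j\big[t^2U_j+(t-U_j)_+\big]-tN+O_p(1).
\]
The summands have mean $t^2$ and variance $t^3(1-t)^2/3$. Therefore
\begin{equation}\label{clt}
\Delta_n/\sqrt n\ \to\ t\big((1-t)\sqrt{t/3}\;\mathcal N-s\big)
\quad\text{in distribution}.
\end{equation}
In particular, w.h.p.\ $|\Delta_n|\ge n^{1/3}$. Also, w.h.p.\
$\delta\le n^{-1/2}\log n$.

If $\Delta_n\le-n^{1/3}$, then \eqref{sorted} gives $M<d_{opt}\le nM$. So
$Z_n=0$ and $\log(M/\bar d)=O(\log n)$. If $\Delta_n\ge n^{1/3}$, then
Lemma~\ref{facet} applies to the normalized instance and gives
\[
K_n=(1+o(1))\frac\pi{\ln2}\sqrt{2n\Delta_n/3}.
\]
In this case $\mathcal E_n=O(n^{1/3}\log n)$. By Theorem~\ref{T1},
$\log(M/\bar d)=\min\{K_n,\log M\}+o(n^{3/4})$, and the sign of $K_n-\log M$
decides whether $Z_n\ge1$ as soon as $|K_n-\log M|>\mathcal E_n$. Both claims
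now follow from \eqref{clt}, because $\Upsilon$ has no atom at $\hat\kappa$.
\end{proof}

\begin{remark}
The expression $\pi\sqrt{2n\Delta_n/3}$ is the Hardy--Ramanujan exponent for
the number of partitions of the integer $n\Delta_n$. Informally, the ordered
weights have spacing about $1/n$, and the ways of moving away from the $N$
lightest items are indexed by Young diagrams.
\end{remark}

\section{Open Problems}\label{sec:open}

Our estimates stop at polynomial factors. For $k=2$, \eqref{count} gives
$Z_n=n^{O(1)}2^{K_n}/M$ throughout the perfect phase, whereas \cite{BCMP}
obtains $Z_n$ up to a factor $1+o(1)$ in the smaller range $\kappa<\kappa_-$.
We have not determined the limit law of $2^{K_n}d_{opt}/M$, or the number of
optimal partitions in the hard phase. When $\kappa_c<\kappa_1$,
Proposition~\ref{chain} suggests that the lowest discrepancies are organized
hierarchically, with one level for each grouping in the chain.

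Theorem~\ref{T6} covers the facets of $\B$, which make up the whole boundary
when $k=2$. Theorem~\ref{T1} also applies near faces of lower dimension, where
several groupings compete, but we have not computed the limit law of $K_n$
there. Nor have we determined which chains occur in Proposition~\ref{chain}.

Finally, the proof of Proposition~\ref{exist} gives no efficient way to find a
perfect partition. We do not know whether the two kinds of transition in
Theorem~\ref{T4} affect algorithms differently.

\end{document}
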